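\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
\textbf{\Large A finite dimensional reduction of the Kuramoto model\\[0.1cm]
with Gaussian frequencies at arbitrary coupling}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
The infinite dimensional Kuramoto model is studied when the natural frequencies follow a
Gaussian distribution, or any finite mixture of Gaussians.
It is shown that for every coupling strength, phase lag and external forcing, the long time
dynamics is governed by a finite system of ordinary differential equations with a Lipschitz
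vector field.
On the global attractor the reduction is an exact conjugacy.
The order parameter of every solution with analytic initial data, however large, is tracked by one
trajectory of the system at an exponential rate, which may be prescribed in advance.
The system has the form found by Ott and Antonsen for rational distributions, with a nonlinear
function in place of their sum of residues.
The proof uses resonance poles far from the real axis.
The nonlinearity displaces these poles by an amount comparable to their spacing, but the
displacement is removed by a single scalar weight.

\section{Introduction}

One of the main uses of spectral theory in dynamics is to replace an evolution equation by
finitely many ordinary differential equations.
For a dissipative equation, a gap in the spectrum separates a few slow modes from the rest, and
leads to a center manifold near an equilibrium or to an inertial manifold in the large \cite{FST}.
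For large populations of oscillators no such gap is visible, because the linearized operator has
continuous spectrum on the imaginary axis.
Nevertheless their collective motion often looks low dimensional.
The standard example is the Kuramoto model \cite{Kur,Str},
\begin{equation}
\frac{\partial f}{\partial t}+\frac{\partial}{\partial\theta}
\Bigl(\bigl(\omega+2\,\im(qe^{-\ii\theta})\bigr)f\Bigr)=0,\qquad
q=\kappa\eta+F,\qquad \eta(t)=\iint e^{\ii\theta}f(t,d\theta,d\omega).
\label{model}
\end{equation}
Here $f(t)$ is a probability measure on $S^1\times\R$ with frequency marginal $g(\omega)d\omega$,
and $\eta$ is the order parameter.
The constant $\kappa=\frac K2e^{-\ii\alpha}\neq0$ contains the coupling strength $K$ and a phase
lag $\alpha$, and $F\in\C$ is a periodic forcing seen in its rotating frame.
The classical model is the case $\alpha=F=0$.

Two ways to reduce Eq.(\ref{model}) are known.
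Chiba \cite{Chi1} continued the resolvent through the continuous spectrum by means of a rigged
Hilbert space.
For a Gaussian $g$ he found infinitely many resonance poles, and expanded the linearized semigroup
in the associated generalized eigenfunctions.
This led to a center manifold and to Kuramoto's bifurcation diagram \cite{Chi2}; see also
Dietert \cite{Die}.
These reductions are local: the coupling is close to its critical value and the solution is close
to the incoherent state.
The local stability of incoherent and partially locked states is treated in \cite{FGG,DFG} and
reviewed in \cite{DF}.

The second way, due to Ott and Antonsen \cite{OA1,OA2}, is global.
Solutions approach an invariant family of Poisson kernels (see also \cite{DF,KL}), which is still
infinite dimensional.
If $g$ is a rational function, $\eta$ is a finite sum of residues and the equation closes.
This is why so much of the literature uses Lorentzian distributions, for example for bimodal
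populations \cite{Mar} and forced ones \cite{CS}.
A Gaussian has no poles, and the closure is lost.
It has been treated by simulation and by approximate closures \cite{KKN,Cam}.
To our knowledge, it has remained open whether the Gaussian model has an exact finite dimensional
description away from its equilibria.

The aim of this paper is to prove that it does. We allow any finite mixture
\begin{equation}
g(\omega)=\sum_{j=1}^J p_j\sqrt{\frac{\tau_j}{2\pi}}\,e^{-\tau_j(\omega-\Omega_j)^2/2},
\qquad p_j>0,\ \ \sum p_j=1,\ \ \tau_j>0,\ \ \Omega_j\in\R,
\label{g}
\end{equation}
with distinct pairs $(\tau_j,\Omega_j)$.
For all $\kappa$ and $F$, and for arbitrarily large rates $a$, we construct a Lipschitz function
$\Phi$ and a system
\begin{equation}
\frac{dz_j}{dt}=-\Delta_jz_j+q-\overline q z_j^2\quad(1\le j\le M),\qquad
\frac{ds}{dt}=-as,\qquad q=\kappa\,\Phi(z,s)+F
\label{ode}
\end{equation}
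on $\C^M\times\R^n$ with the following properties (Thm.4.1).
The global attractor of (\ref{model}) is conjugate to an invariant set of (\ref{ode}) in $\{s=0\}$.
For every analytic initial condition there is a trajectory of (\ref{ode}) such that
$\eta(t)=\Phi(z(t),s(t))+O(e^{-at})$.
For every integrable initial density the closure relation holds with an error tending to zero.
The equation for $z_j$ is the Ott-Antonsen equation of a Lorentzian population of width $\Delta_j$.
Thus a Gaussian population behaves as finitely many Lorentzian ones, coupled through a nonlinear
function.

Let us describe the mechanism for the standard Gaussian.
A resonance pole $\zeta$ gives a mode $e^{\ii\zeta t}$ with decay rate $\im\zeta$.
Far from the real axis, the poles are close to the zeros of
\begin{equation}
D(\zeta)=1-2\pi\kappa\,g(\zeta).
\label{D}
\end{equation}
They approach the two rays $\arg\zeta=\pi/4,\ 3\pi/4$ \cite{Chi1}, and near the height
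$\im\zeta=a$ the decay rates on each ray have spacing about $\pi/a$.
For the difference of two solutions with fields $q$ and $q'$, the nonlinearity adds a time
dependent damping close to $(|q|^2+|q'|^2)/(-\ii\zeta)$.
At large coupling this is many times the spacing, so that a perturbation argument based on the size
of the gap fails.
However, the real part of the damping is $(|q|^2+|q'|^2)/(2a)+O(a^{-2})$ on \textit{both} rays.
All the poles near the height $a$ therefore move together, and the gap survives in a norm whose
weight follows this motion.
A second difficulty is that $g$ is of size $e^{a^2/2}$ at this height, so that a small error in the
coefficients is not a small error in the operator.
It is overcome by an exact resolvent identity in which $g$ enters only through $g/D$ (Thm.3.3).

Several ideas are borrowed from the theory of inertial manifolds.
Removing a scalar part of the nonlinearity on the modes next to a gap is the spatial averaging
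principle of Mallet-Paret and Sell \cite{MS}.
Invertibility on exponentially weighted spaces of trajectories is used as in Miklav\v{c}i\v{c}
\cite{Mik}, and a Lipschitz projection of the attractor as in Romanov \cite{Rom}.
Such a projection need not exist for a dissipative equation with a finite dimensional attractor
\cite{EKZ}.

The result has limits.
The function $\Phi$ is not explicit and we give no bound for $M$ and $n$.
We obtain an ordinary differential equation with exponential tracking, but do not claim that its
phase space is an embedded submanifold.
We also do not determine the attractor.
In particular, the global form of Kuramoto's conjecture, that for a single Gaussian and
$\alpha=F=0$ the modulus $|\eta(t)|$ always converges \cite{Str}, is not proved here.

In what follows $\ii=\sqrt{-1}$, and horizontal lines in $\C$ are oriented from left to right.
Constants $c,C>0$ may depend on $g$, $\kappa$, $F$ and on the constant $C_0$ of Sec.3.2, but not on
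$a$. Constants $C_a$ may also depend on $a$.

\section{The Riccati equation}

In this section we recall the structure behind the Ott-Antonsen reduction.
Eq.(\ref{model}) has a unique global solution for every initial measure $f_0$, which is transported
along characteristics \cite{Lan}.
Along a characteristic, $z=e^{\ii\theta}$ satisfies
\begin{equation}
\frac{dz}{dt}=\ii\omega z+q-\overline qz^2,
\label{ric}
\end{equation}
so that the flow consists of M\"obius maps \cite{WS,MMS}. Put $Q=3|\kappa|+|F|+1$.
A measurable function $q:\R\to\C$ with $|q|\le Q$ is called a \textit{field}.
For a field $q$ and $\im\omega\geq0$ we have
\begin{equation}
\frac{d}{dt}|z|^2=-2\,\im\omega\,|z|^2+2\,\re(\overline qz)(1-|z|^2),
\label{mod}
\end{equation}
and the closed unit disk is forward invariant.
If $z,z'$ solve (\ref{ric}) with fields $q,q'$, then $\phi=z-z'$ and $w=q-q'$ satisfy
\begin{equation}
\frac{d\phi}{dt}=(\ii\omega-U)\phi+w-\overline wP,\qquad
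U=\overline qz+\overline{q'}z',\quad P=zz'.
\label{diff}
\end{equation}
In particular, two solutions in the disk with the same field approach each other at least at the
rate $\im\omega-2Q$.
Hence the solution with $z(t_0)=0$ converges as $t_0\to-\infty$ when $\im\omega>2Q$, and by
Vitali's theorem when $\im\omega>0$.
The limit is denoted by $z[q](t,\omega)$. It is holomorphic in $\omega$, and (\ref{mod}) gives
\begin{equation}
|z[q](t,\omega)|\le\min\{1,\ Q/\im\omega\}.
\label{zbound}
\end{equation}
If $q=0$ for $t<0$, then $z[q]$ is the solution with $z(0)=0$, and is also defined for real $\omega$.

For a function $\phi$ which is holomorphic and of polynomial growth in a half plane
$\im\omega>b_0$, put
\[
\langle\phi\rangle=\int_{\im\omega=b}g(\omega)\phi(\omega)\,d\omega,\qquad b>b_0 .
\]
This does not depend on $b$. Letting $b\to0$ shows $|\langle z[q]\rangle|\le1$.
A field is called \textit{self-consistent} on an interval $I$ if
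\begin{equation}
q(t)=\kappa\langle z[q](t)\rangle+F,\qquad t\in I.
\label{sc}
\end{equation}
Then the Poisson kernels with parameter $z[q](t,\omega+\ii0)$, weighted by $g(\omega)$, form a
solution of (\ref{model}) on $I$ with the order parameter $\langle z[q]\rangle$.
By (\ref{ric}), a self-consistent field is Lipschitz on $I$ with a constant $\Lambda$ depending only
on $g,\kappa,F$.
Since $|d\eta/dt|\le\int|\omega|g\,d\omega+2Q$, we may assume that the field of every solution of
(\ref{model}) is also $\Lambda$-Lipschitz for $t\ge0$.

Let $f_k(\omega)=\int e^{\ii k\theta}f_0(d\theta,\omega)$ be the Fourier coefficients of the initial
measure. We call $f_0$ \textit{analytic} if it satisfies the following condition.
\head{(A)} The functions $f_k$, $k\geq1$, are holomorphic near the closed upper half plane, and for
every $b>0$ the integrals $\int_\R|f_k(x+\ii y)|dx$ are bounded uniformly in $k\ge1$ and
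$0\le y\le b$.
\medskip

No smallness is required. For example, (A) holds when the initial phases are independent of the
frequencies and have an arbitrary distribution.
The next lemma is a form of the attraction to the Ott-Antonsen family \cite{OA2,DF}.
A proof is given in the Appendix.

\head{Lemma 2.1.} Let $q$ be the field of a solution of (\ref{model}), extended by zero to $t<0$,
and put $\varepsilon(t)=\eta(t)-\langle z[q](t)\rangle$.
\\
(i) If $f_0$ satisfies (A), then $\varepsilon(t)=O(e^{-bt})$ for every $b$.
\\
(ii) If $f_0$ has a density in $L^1(S^1\times\R)$, then $\varepsilon(t)\to0$ as $t\to\infty$.
\medskip

For a rational density, $\langle z\rangle$ is a linear combination of the values of $z$, and possibly
of its derivatives, at the poles, and (\ref{ric}), (\ref{sc}) form a finite system.
For (\ref{g}), we have to show that finitely many values of $z$ determine $\langle z\rangle$ along
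solutions. This is a question about the linear equation (\ref{diff}).

\section{Spectral theory with time dependent coefficients}

In this section Eq.(\ref{diff}), coupled with $w=\kappa\langle\phi\rangle$, is studied for general
coefficients $U$ and $P$.

\subsection{Resonance poles}

When $U=P=0$, the mode $w=e^{\ii\zeta t}$ gives $\phi=w/(\ii(\zeta-\omega))$.
The equation $w=\kappa\langle\phi\rangle$ then becomes
$D(\zeta)+\ii\kappa\int_\R g(\omega)(\zeta-\omega)^{-1}d\omega=0$, which is the equation for
resonance poles in \cite{Chi1}.
The integral is $O(1/\im\zeta)$ and will be treated as an error. We need a thin region without
zeros of $D$.

\head{Lemma 3.1.} There exist $c_*,C>0$ and arbitrarily large $a$ with the following property. Put
\[
d(x)=\frac{c_*}{a}+a^{-3/2}\min\{\,||x|-a|,\ a\},\qquad
\mathcal G=\{x+\ii b \mid |b-a|\le d(x)\},
\]
and let $\gamma_\pm=\{x+\ii(a\pm d(x))\}$ be the two boundary curves of $\mathcal G$.
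Then $D$ has no zeros in $\mathcal G$, and $g/D\to0$ at infinity in $\mathcal G$.
Further, there are $x_\pm$ with $|x_\pm\mp a|\le C$ such that on each of $\gamma_\pm$
\begin{equation}
\int_{x\notin[x_-,x_+]}\Bigl|\frac gD\Bigr|\,dx+\int_{x_-}^{x_+}\frac{dx}{|D|}\le\frac Ca .
\label{gap}
\end{equation}

\head{Proof.} Write $D=e_0+e_1+\cdots+e_J$, where $e_0=1$ and $e_j$ comes from the $j$-th term of
(\ref{g}). With $\tau_0=\Omega_0=0$, we have
\[
\log|e_j(x+\ii b)|=\tau_j(b^2-x^2)/2+\tau_j\Omega_jx+O(1).
\]
Let $\tau=\max\tau_j$. By Dirichlet's approximation theorem, there is a sequence $a_0\to\infty$ along
which $\tau\Omega_ja_0\to0$ modulo $2\pi$ for all $j$.
Fix a large constant $C_1$, and let $|b-a_0|\le3a_0^{-1/2}$.

If $|x|\ge a_0+C_1$, then $\sum_{j\ge1}|e_j|\le e^{-|x|}$.
If $|x|\le a_0-C_1$, each term with $\tau_j=\tau$ exceeds each term with $\tau_j<\tau$ by a factor
$e^{a_0}$.
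The arguments of the terms with $\tau_j=\tau$ differ by $o(1)$, so that $|D|\ge ce^{a_0}$.
In these two ranges there are no zeros, and the contributions to (\ref{gap}) are exponentially small.

It remains to consider the two windows $|x\mp a_0|\le C_1$.
On the line $b=a_0$, consider $\log|e_i/e_j|$ for $i\ne j$.
If $\tau_i=\tau_j$, its modulus is at least $ca_0$.
If $\tau_i\neq\tau_j$, it is monotone in $x$ with a slope of modulus at least $ca_0$.
Moving $b$ by at most $2/a_0$ changes each $\log|e_j|$ by $O(1)$.
Hence, outside a bounded number of intervals $|x-x_k|\le C_2/a_0$, one of the terms exceeds twice
the sum of the moduli of the others for all $|b-a_0|\le2/a_0$.
Along a subsequence, each of the functions
\[
u\ \mapsto\ D(x_k+\ii a_0+u/a_0)\Big/\max_j|e_j(x_k+\ii a_0)|
\]
converges locally uniformly to a sum $\sum_jc_je^{-\tau_j(\pm1+\ii)u}$.
Here $\max|c_j|=1$, and two nonzero coefficients never have the same $\tau_j$.
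The limits are therefore nonzero entire functions.
Choose $|y|<1$ and $0<c_*<1/3$ so that none of them vanishes on
$\{|\re u|\le C_2,\ |\im u-y|\le3c_*\}$, and put $a=a_0+y/a_0$.
In the windows $d(x)\le2c_*/a$, and we obtain $|D|\ge c\max_{j\ge0}|e_j|$ on that part of
$\mathcal G$.

Finally, $G(x)=\max_{j\geq1}|e_j(x+\ii a)|$ satisfies $\pm(\log G)'\le-ca$ in the two windows.
It exceeds $1$ at their inner ends and is less than $1$ at their outer ends.
Define $x_\pm$ by $G(x_\pm)=1$.
In the windows, $|g/D|\le CG$ outside $[x_-,x_+]$ and $1/|D|\le C/G$ inside.
Both are at most $Ce^{-ca|x-x_\pm|}$, which proves (\ref{gap}). \qed

\subsection{Weighted spaces and resolvents}

From now on $a$ is one of the numbers in Lemma 3.1, and $\zeta_\pm=\pm a+\ii a$.
Fix a constant $C_0$. We consider functions $U(t,\omega)$, $P(t,\omega)$ and $m(t)$ satisfying the
following conditions.
\head{(U1)} $U$ and $P$ are measurable in $t\in\R$ and holomorphic in $\im\omega>0$, where
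$|U|\le C_0$ and $|P|\le1$. If $\im\omega\ge a/16$, then $|U|+a|P|\le C_0/a$.
\head{(U2)} $\int_\R|U(t,x+\ii b)|^2dx\le C_0/a$ for all $t$ and $b\ge a/4$.
\head{(U3)} $m$ is a real Lipschitz function with $m(0)=0$ and $0\le m'\le C_0/a$. For both signs and
all $s<t$,
\[
\Bigl|\int_s^t\bigl(\re U(r,\zeta_\pm)-m'(r)\bigr)dr\Bigr|\le1+\frac{C_0}{a^2}(t-s).
\]

The last condition says that the damping is the same at the two points $\zeta_\pm$, to an accuracy
finer than the width of $\mathcal G$.
Let $X$ be the Banach space of measurable functions on $\R$ with
\[
\|w\|=\mathop{\mathrm{ess\,sup}}_{t\in\R}\ e^{at+m(t)}|w(t)|<\infty .
\]

\head{Lemma 3.2.} Let $a$ be large, $\im\zeta>0$ and $|\im\zeta-a|\ge d(\re\zeta)$.
For $h\in X$, the equation $dy/dt=(\ii\zeta-U(t,\zeta))y+h$ has a unique solution $y=R(\zeta)h$ in
$X$, and
\begin{equation}
\|R(\zeta)\|\le C/|\im\zeta-a| .
\label{res}
\end{equation}
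If $\im\zeta>a$, it is given by
\[
R(\zeta)h(t)=\int_{-\infty}^t\exp\Bigl(\ii\zeta(t-s)-\int_s^tU(r,\zeta)dr\Bigr)h(s)\,ds,
\]
and if $\im\zeta<a$, by the same formula with $-\int_t^\infty$ in place of $\int_{-\infty}^t$.

\head{Proof.} It is enough to show that for $s<t$
\begin{equation}
\Bigl|\int_s^t\bigl(\re U(r,\zeta)-m'(r)\bigr)dr\Bigr|\le1+\frac12|\im\zeta-a|\,(t-s).
\label{drift}
\end{equation}
Indeed, the kernel multiplied by the ratio of the weights is then at most
$e^{1-|\im\zeta-a||t-s|/2}$, and no nonzero homogeneous solution lies in $X$.
For $\im\zeta<a/8$, (\ref{drift}) follows from $|U|\le C_0$.
For $\im\zeta\ge a/8$, Cauchy's estimate and (U1) give $|\partial U/\partial\zeta|\le C/a^2$.
With (U3), the left hand side of (\ref{drift}) is at most
\[
1+Ca^{-2}\min\{1+||\re\zeta|-a|+|\im\zeta-a|,\ a\}\,(t-s).
\]
This implies (\ref{drift}) by the definition of $d$. \qed

\subsection{Invertibility across the poles}

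For $w\in X$, put
\begin{equation}
\sigma(t,\omega)=w(t)-\overline{w(t)}P(t,\omega),\qquad
\phi(\cdot,\omega)=R(\omega)\sigma(\cdot,\omega).
\label{phi}
\end{equation}
For each $t$, $\phi$ is holomorphic above $\mathcal G$ and below $\mathcal G$ in the upper half
plane. The two parts are not continuations of one another.
Define the bounded real-linear operator $\mathcal T$ on $X$ by
\begin{equation}
\mathcal Tw=w-\kappa\int_{\im\omega=2a}g(\omega)\phi(\cdot,\omega)\,d\omega .
\label{T}
\end{equation}
It is causal: $\mathcal Tw(t)$ depends only on the values of $w$ up to the time $t$.
The main estimate of this paper is the following.

\head{Theorem 3.3.} Let $a$ be as in Lemma 3.1 and sufficiently large, depending on $g,\kappa,C_0$.
Under (U1) to (U3), $\mathcal T$ is invertible on $X$ and $\|\mathcal T^{-1}\|\le C\log a$.

\head{Proof.} Put $S_k=\{|\im\zeta-a|<ka/4\}$ for $k=1,2,3$.
For a strip, or for $\mathcal G$, let $\oint$ denote the integral over the upper boundary minus the
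integral over the lower one. This orientation is clockwise. Given $w\in X$, define
\[
A=\oint_{\partial S_1}g\phi\,d\omega,\qquad \rho=w-\kappa A,\qquad
Y(t,\zeta)=\oint_{\partial S_1}\frac{g(\omega)\phi(t,\omega)}{\omega-\zeta}\,d\omega .
\]
These belong to $X$, with bounds which at this stage may be huge.
The integral in (\ref{T}) can be moved to the upper boundary of $S_1$.
The integral of $g\phi$ over the lower boundary can be moved to $\im\omega=1$, where $\int|g|$ is
bounded and $\|\phi\|\le C\|w\|/a$. Hence
\begin{equation}
\|\rho\|\le\|\mathcal Tw\|+C\|w\|/a .
\label{rho}
\end{equation}

Both parts of $\phi$ satisfy $\partial_t\phi=(\ii\omega-U)\phi+\sigma$.
Differentiating $Y$ and applying Cauchy's formula to $g\sigma$, we obtain for $\im\zeta>0$,
$\zeta\notin\partial S_1$,
\begin{equation}
\frac{\partial Y}{\partial t}=(\ii\zeta-U(t,\zeta))Y+\ii A-E(t,\zeta)
-2\pi\ii\,g(\zeta)\sigma(t,\zeta)\mathbf 1_{S_1}(\zeta),
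\label{Y}
\end{equation}
where
\[
E(t,\zeta)=\oint_{\partial S_1}g(\omega)\phi(t,\omega)\,
\frac{U(t,\omega)-U(t,\zeta)}{\omega-\zeta}\,d\omega .
\]

We first show that $E$ is small compared with $A$.
Put $N=\sup_{\zeta\in\partial S_2}\|Y(\cdot,\zeta)\|$, which is finite.
For each $t$, $Y$ is bounded and holomorphic in the two half planes outside $S_2$.
By the maximum principle, $\|Y(\cdot,\zeta)\|\le N$ there.
Expressing the divided difference of $U$ by Cauchy's formula on $\partial S_3$ gives
\[
E(t,\zeta)=\frac1{2\pi\ii}\oint_{\partial S_3}\frac{U(t,\zeta')Y(t,\zeta')}{\zeta'-\zeta}\,d\zeta',
\qquad\zeta\in\overline{S_2}.
\]
By (U2) and the Schwarz inequality, $\|E(\cdot,\zeta)\|\le CN/a$ on $\overline{S_2}$.
On $\partial S_2$ the last term of (\ref{Y}) is absent, so that $Y=R(\zeta)(\ii A-E)$.
Thus $N\le Ca^{-1}(\|A\|+N/a)$. For large $a$ this yields
\begin{equation}
\|E(\cdot,\zeta)\|\le C\|A\|/a^2,\qquad\zeta\in\overline{S_2}.
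\label{E}
\end{equation}

Next, let $\zeta\in\gamma_\pm\subset S_1$.
By (\ref{Y}) and Lemma 3.2, $Y=R(\zeta)(\ii A-E-2\pi\ii g\sigma)$.
Substituting $\kappa A=\sigma+\overline wP-\rho$ and $R(\zeta)\sigma=\phi$, we obtain
\begin{equation}
D(\zeta)\phi=-\ii\kappa Y+R(\zeta)H(\zeta),\qquad
H(\zeta):=\rho-\overline wP(\cdot,\zeta)-\ii\kappa E(\cdot,\zeta).
\label{key}
\end{equation}
The function $H$ is holomorphic in $S_2$. By (U1) and (\ref{E}),
\[
H_*:=\sup_{\zeta\in S_2}\|H(\zeta)\|\le\|\rho\|+C(\|w\|+\|A\|)/a^2 .
\]
Move the contour defining $A$ to $\partial\mathcal G$ and insert (\ref{key}).
The function $gY/D$ is holomorphic in $\mathcal G$ and tends to zero at infinity, so that it does
not contribute. Therefore
\begin{equation}
A=\oint_{\partial\mathcal G}\frac{g(\zeta)}{D(\zeta)}\,R(\zeta)H(\zeta)\,d\zeta .
\label{A}
\end{equation}
On $\gamma_\pm$ we have $\|R\|\le Ca$.
By (\ref{gap}), the part of (\ref{A}) with $\re\zeta\notin[x_-,x_+]$ is at most $CH_*$ in norm.
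On the remaining two arcs, write
\[
\frac gD=\frac1{2\pi\kappa}\Bigl(\frac1D-1\Bigr).
\]
The term $1/D$ again contributes at most $CH_*$.
For the constant term, replace each arc by the path with the same endpoints which goes vertically
to $\partial S_1$, follows $\partial S_1$, and returns vertically.
By (\ref{res}), the integral of $\|R\|$ along this path is at most $C\log a$.
Hence $\|A\|\le CH_*\log a$.
Absorbing $\|A\|\log a/a^2$ and using $w=\rho+\kappa A$ and (\ref{rho}), we obtain
\[
\|w\|\le C\log a\,\bigl(\|\mathcal Tw\|+\|w\|/a\bigr).
\]
For large $a$, this proves $\|w\|\le C\log a\,\|\mathcal Tw\|$.

It remains to show that $\mathcal T$ is onto.
For $0\le\vartheta\le1$, the triple $(\vartheta U,\vartheta P,\vartheta m)$ also satisfies (U1) to (U3).
Conjugating the corresponding operator by its weight gives an operator on $L^\infty(\R)$.
It is norm continuous in $\vartheta$, because its kernel is bounded by $C_ae^{-a(t-s)/2}$ and the
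derivative of the kernel in $\vartheta$ by $C_a(1+t-s)e^{-a(t-s)/2}$.
The lower bound just proved is uniform in $\vartheta$.
At $\vartheta=0$ the operator is the identity minus a convolution with an $L^1$ function.
The lower bound, applied to $e^{\ii\nu t}$, shows that its symbol has no real zeros, and it is
invertible by Wiener's theorem.
The method of continuity completes the proof. \qed

\section{An application to the Kuramoto model}

\subsection{The reduction theorem}

Let $\mathcal A$ be the set of fields which are self-consistent on the whole of $\R$.
It is invariant under time shifts.
By (\ref{diff}) and Gronwall's inequality, an element of $\mathcal A$ is determined by its values
for $t\le0$.
We give $\mathcal A$ the metric
\[
\mathrm{dist}(q,q')=\sup_{t\le0}e^{(a+1)t}|q(t)-q'(t)| ,
\]
for which it is compact by the Arzel\`a-Ascoli theorem.
Part (iii) below justifies calling $\mathcal A$ the global attractor.

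\head{Theorem 4.1.} Let $g$ be of the form (\ref{g}), $\kappa\neq0$, $F\in\C$ and $a_*>0$.
There exist $a\ge a_*$, integers $M,n$ and a bounded Lipschitz function
$\Phi:\C^M\times\R^n\to\C$ such that the system (\ref{ode}) with $\Delta_j=2a+j$ has the following
properties. Put $Z[q](t)=(z[q](t,\ii\Delta_j))_{j=1}^M$.
\\[0.1cm]
(i) (Exponential tracking.) For every solution of (\ref{model}) whose initial measure satisfies (A),
there are $T>0$ and a solution $\xi(t)$, $t>T$, of (\ref{ode}) such that
\[
\eta(t)=\Phi(\xi(t))+O(e^{-at})\qquad(t\to\infty).
\]
The function $\Phi(\xi(t))$ is itself the order parameter of a solution of (\ref{model}).
\\[0.1cm]
(ii) (Exact conjugacy.) The map $q\mapsto(Z[q](0),0)$ is a bi-Lipschitz map from $\mathcal A$ onto a
compact invariant set of (\ref{ode}), and conjugates the time shift to the flow.
\\[0.1cm]
(iii) (Arbitrary densities.) Suppose that $f_0\in L^1$, and extend the field $q$ of the solution by
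zero to $t<0$.
Then every sequence of translates $q(\cdot+t_k)$, $t_k\to\infty$, has a subsequence converging
locally uniformly to an element of $\mathcal A$, and
\[
\eta(t)-\Phi(Z[q](t),0)\to0\qquad(t\to\infty).
\]

\head{Corollary 4.2.} The global attractor has finite box dimension, and the dynamics on it has
finite topological entropy.
\medskip

The corollary follows from (ii), since both properties hold for a Lipschitz flow on a compact subset
of a Euclidean space.
The proof of the theorem has two parts.
The lower bound in Thm.3.3 shows that finitely many values of $z$ determine the field (Sec.4.2).
The surjectivity shows that every solution is tracked by a member of one finite dimensional family
(Sec.4.3).

\subsection{Differences of solutions}

\head{Lemma 4.3.} Let $q,q'$ be fields which are $\Lambda$-Lipschitz on an interval $I$, and put
$z=z[q]$, $z'=z[q']$. For large $a$, the functions
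\[
U=\mathbf 1_I(\overline qz+\overline{q'}z'),\qquad P=\mathbf 1_Izz',\qquad
m(t)=\frac1{2a}\int_0^t\mathbf 1_I(|q|^2+|q'|^2)\,dr
\]
satisfy (U1) to (U3) with $C_0$ depending only on $Q$ and $\Lambda$.

\head{Proof.} (U1) follows from (\ref{zbound}). For $\omega=x+\ii b$ with $b\ge a/4$, we have
\begin{equation}
z(t,\omega)=\int_0^\infty e^{\ii\omega r}q(t-r)\,dr
-\int_0^\infty e^{\ii\omega r}(\overline qz^2)(t-r,\omega)\,dr .
\label{duh}
\end{equation}
By Plancherel's theorem, the first term has norm at most $Q(\pi/b)^{1/2}$ in $L^2(dx)$.
On a bounded interval of $x$, the second has $L^2$ norm at most $Q^2b^{-2}\sup_t\|z(t)\|_{L^2}$ by
(\ref{zbound}).
It can be absorbed, and letting the interval grow gives (U2).

Let $\omega=\zeta_\pm$ and $[t-1,t]\subset I$.
The second term of (\ref{duh}) is $O(a^{-3})$.
The first is $\ii q(t)/\omega+O(a^{-2})$, because $q$ is Lipschitz on $[t-1,t]$.
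Since $\re(\ii/\zeta_\pm)=1/(2a)$, we obtain $\re U(t,\zeta_\pm)-m'(t)=O(a^{-2})$.
The remaining times of $I$ form an interval of length at most one, which contributes $O(1/a)$ to
the integral in (U3). \qed

We now fix $a\ge a_*$ so that Thm.3.3 holds with this $C_0$.
We take it so large that $0\le m'\le1$ and
\begin{equation}
\Bigl|\exp\Bigl(\ii\omega(t-s)-\int_s^tU\,dr\Bigr)\Bigr|\le e^{-(a+2)(t-s)}\qquad
(s\le t,\ \ \im\omega\ge3a/2)
\label{prop}
\end{equation}
whenever $|U|\le2Q$. For a holomorphic function $\psi$ on $\im\omega>3a/2$, put
\[
|\psi|_*=\sup_{\im\omega>3a/2}|\psi(\omega)/\omega| .
\]

\head{Proposition 4.4.} There exist $M$ and $C_a$ with the following property.
Let $q,q'$ be fields which are self-consistent for $t_0\le t\le0$, where $-\infty\le t_0<0$, and put
$\phi=z[q]-z[q']$. Then
\[
\sup_{t_0\le t\le0}e^{(a+1)t}|q(t)-q'(t)|\le
C_a\Bigl(\sum_{j=1}^M|\phi(0,\ii\Delta_j)|+e^{at_0}|\phi(t_0)|_*\Bigr),
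\]
where the last term is omitted if $t_0=-\infty$.

\head{Proof.} Apply Lemma 4.3 on $I=[t_0,0]$, and put $w=\mathbf 1_I(q-q')$.
Since $w$ is bounded and vanishes for $t>0$, it belongs to $X$.
Let $\phi^I$ be the function (\ref{phi}) associated with $w$, for $\im\omega>3a/2$, and put
$\beta=e^{at_0}|\phi(t_0)|_*$.
By (\ref{diff}), $\phi-\phi^I$ solves the homogeneous equation on $I$ with the initial value
$\phi(t_0)$. It is zero if $t_0=-\infty$. Hence (\ref{prop}) gives
\begin{equation}
e^{at}|\phi(t)-\phi^I(t)|_*\le\beta\quad(t\in I),\qquad |\phi^I(0)|_*\le C_a\|w\| .
\label{two}
\end{equation}
Now $\mathcal Tw=0$ for $t<t_0$.
On $I$, self-consistency gives $\mathcal Tw=\kappa\langle\phi-\phi^I\rangle$.
For $t>0$, we have $m=0$ and $\mathcal Tw=-\kappa\langle e^{\ii\omega t}\phi^I(0)\rangle$.
Since $m\le0$ on $I$, Thm.3.3 yields
\[
\|w\|\le C_a\Bigl(\beta+\int_{\im\omega=2a}|g|\,|\phi^I(0)|\,dx\Bigr).
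\]
By Lemma A.1, for every $\delta>0$ the integral is at most
$\delta|\phi^I(0)|_*+C_{a,\delta}\sum_{j\le M}|\phi^I(0,\ii\Delta_j)|$, where $M$ depends on $a$ and
$\delta$.
For small $\delta$, the first term is absorbed by means of (\ref{two}).
In the second, $\phi^I$ may be replaced by $\phi$ at the cost of $C_a\beta$.
Finally, $e^{(a+1)t}\le e^{at+m(t)}$ for $t\le0$. \qed

\subsection{A finite dimensional family of solutions}

Let $v$ be a measurable function on $[0,\infty)$ with $\sup|v|\le2|\kappa|+1$.
Denote by $q_v$ the solution of
\begin{equation}
q(t)=\kappa\langle z[q](t)\rangle+F+v(t)\quad(t\ge0),\qquad q(t)=0\quad(t<0).
\label{forced}
\end{equation}
Eq.(\ref{diff}) for real $\omega$, Picard iteration and Gronwall's inequality show that $q_v$ exists
and is unique, and that on bounded time intervals it is a Lipschitz function of $v$ in the supremum
norm.
Since $|\langle z\rangle|\le1$, it is a field.
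If $v$ vanishes for $t\ge T_0$, then $q_v$ is self-consistent for $t\ge T_0$.

\head{Proposition 4.5.} There exist $T_0>0$ and a finite dimensional space $V$ of step functions
supported in $[0,T_0)$ with the following property. Put $B=\{v\in V\mid\sup|v|\le2|\kappa|+1\}$.
For every solution of (\ref{model}) whose initial measure satisfies (A), there are $T_1\geq0$ and
$v\in B$ such that its field satisfies
\[
|q(T_1+t)-q_v(t)|\le e^{-at}\qquad(t\ge0).
\]

\head{Proof.} Let $\mathcal C$ be the set of locally Lipschitz functions $h$ on $[0,\infty)$ with
$|h|+|h'|\le e^{-(a+2)t}$.
Given $\delta>0$, take $T_0$ large and let $V$ consist of the step functions on a fine grid of
$[0,T_0)$. Then for every $h\in\mathcal C$ there is $v\in V$ with
\begin{equation}
\sup_{t\ge0}e^{(a+1)t}|h-v|\le\delta,\qquad\sup|v|\le\sup|h| .
\label{net}
\end{equation}
The number $\delta$ will be chosen below, independently of the solution.

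Given a solution and a time $T_1$, put $\tilde q(t)=q(T_1+t)$ for $t\ge0$ and $\tilde q=0$ for $t<0$.
Let $\mathcal T$ and $X$ be given by Lemma 4.3 for the pair $(\tilde q,\tilde q)$ and $I=[0,\infty)$.
Let $X_+$ be the subspace of functions vanishing for $t<0$.
For $t\ge0$ the weight lies between $e^{at}$ and $e^{(a+1)t}$.
For $w\in X_+$ with $\|w\|\le1$ and $t\ge0$, define
\[
\mathcal N(w)=w-\kappa\langle z[\tilde q+w]-z[\tilde q]\rangle,\qquad
h_0=\tilde q-F-\kappa\langle z[\tilde q]\rangle .
\]
Then $\tilde q+w=q_v$ if and only if $\mathcal N(w)+h_0=v$.
We claim that there is $L\ge1$, independent of the solution, of $T_1$ and of $V$, such that the
following hold.
\begin{itemize}
\item[(a)] For $h\in X_+$ there is $u\in X_+$ with $\|u\|\le L\|h\|$ and
$\mathcal Tu+h\in L\|h\|\,\mathcal C$.
\item[(b)] If $\|w\|,\|w+u\|\le1$, then
$\|\mathcal N(w+u)-\mathcal N(w)-\mathcal Tu\|\le L(\|w\|+\|u\|)\|u\|$.
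\item[(c)] $h_0=h_1+h_2$, where $h_1\in L\,\mathcal C$, $\sup|h_1|\le2|\kappa|$, and $\|h_2\|\to0$ as
$T_1\to\infty$.
\end{itemize}

For (a), put $u_0=-\mathcal T^{-1}h$ and $u=\mathbf 1_{[0,\infty)}u_0$.
Let $\phi_0$ be the function (\ref{phi}) associated with $u_0$. For $t\ge0$,
\[
\mathcal Tu+h=-\mathcal T(u_0-u)=\kappa\int_{\im\omega=2a}g(\omega)
\exp\Bigl(\ii\omega t-\int_0^tU\,dr\Bigr)\phi_0(0,\omega)\,d\omega .
\]
On this line $|\phi_0(0,\omega)|\le C_a\|h\|$, and (a) follows from (\ref{prop}).

For (b), Eq.(\ref{diff}) shows that $\mathcal N(w+u)-\mathcal N(w)$ is given by (\ref{T}) applied to
$u$, with the coefficients of the pair $(\tilde q+w+u,\tilde q+w)$.
By (\ref{diff}) and (\ref{prop}), on $\im\omega=2a$ these coefficients differ from those of
$\mathcal T$ by at most $C_a(\|w\|+\|u\|)$.
Duhamel's formula and (\ref{prop}) give (b).

For (c), extend $q$ by zero to negative times and put
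\[
h_1(t)=\kappa\langle z[q](T_1+t)-z[\tilde q](t)\rangle,\qquad h_2(t)=\kappa\,\varepsilon(T_1+t).
\]
The two functions inside the bracket solve the same Riccati equation for $t\geq0$.
Evaluating the bracket on $\im\omega=2a$ and using (\ref{prop}), we obtain $h_1\in L\,\mathcal C$.
The bound $2|\kappa|$ follows from $|\langle z\rangle|\le1$, and the assertion on $h_2$ from
Lemma 2.1 (i).

The rest is the iteration of Graves \cite{Gra}.
Put $r=1/(12L^3)$ and $\delta=r/(2L)$, and take $T_1$ so large that $\|h_2\|\le r/2$.
We construct $w_k\in X_+$ and $v_k\in V$ such that $\rho_k=\mathcal N(w_k)+h_0-v_k$ satisfies
$\|\rho_k\|\le2^{-k}r$.
Start with $w_0=0$, and with $v_0$ approximating $h_1$ as in (\ref{net}).
Given $\rho_k$, take $u$ from (a) with $h=\rho_k$. By (\ref{net}), there is $v'\in V$ with
\[
\|\mathcal Tu+\rho_k-v'\|\le\|\rho_k\|/4,\qquad\sup|v'|\le L\|\rho_k\| .
\]
Put $w_{k+1}=w_k+u$ and $v_{k+1}=v_k+v'$. Since $\|w_k\|\le2Lr$ and $\|u\|\le Lr$, (b) gives
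\[
\|\rho_{k+1}\|\le\|\rho_k\|/4+3L^3r\|\rho_k\|=\|\rho_k\|/2 .
\]
Hence $w_k\to w$ and $v_k\to v$, where $\|w\|\le2Lr\le1$, $v\in B$ and $\mathcal N(w)+h_0=v$.
Thus $q_v=\tilde q+w$. \qed

\subsection{Proof of Theorem 4.1}

Identify $\R\times V$ with $\R^n$, where $V$ carries the supremum norm $|\cdot|$.
Let $\Sigma\subset\C^M\times\R^n$ consist of the points
\[
\xi_v(t)=\bigl(Z[q_v](t),\ e^{-a(t-T_0)}(1,v)\bigr),\quad v\in B,\ t>T_0,
\qquad\text{and}\qquad\xi_q=(Z[q](0),0),\quad q\in\mathcal A .
\]
To these points we attach the values $(q_v(t)-F)/\kappa$ and $(q(0)-F)/\kappa$, respectively.
Let us show that this defines a Lipschitz function on $\Sigma$.
In this proof, $C_a$ may also depend on $T_0$ and $V$.

Let $v,v'\in B$ and $T_0<t\le t'$.
The fields $q_v(t+\cdot)$ and $q_{v'}(t'+\cdot)$ are self-consistent on $[T_0-t,0]$.
Since $q_v$ depends on $v$ in a Lipschitz manner, and since $|\partial_tz|_*\le C_a$ by (\ref{ric}),
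\[
\bigl|z[q_v](T_0)-z[q_{v'}](T_0+t'-t)\bigr|_*\le C_a\bigl(|v-v'|+\min\{1,t'-t\}\bigr).
\]
Put $\lambda=e^{-a(t-T_0)}$ and $\lambda'=e^{-a(t'-T_0)}$. Then
\[
\lambda\min\{1,t'-t\}\le C_a(\lambda-\lambda'),\qquad
\lambda|v-v'|\le|\lambda v-\lambda'v'|+C(\lambda-\lambda').
\]
Prop.4.4 with $t_0=T_0-t$ therefore gives $|q_v(t)-q_{v'}(t')|\le C_a|\xi_v(t)-\xi_{v'}(t')|$.
For a pair $\xi_v(t),\xi_q$, the last term in Prop.4.4 is at most $C_a\lambda$, and $\lambda$ is a
coordinate of $\xi_v(t)-\xi_q$.
For a pair $\xi_q,\xi_{q'}$, we use $t_0=-\infty$.
Thus the function is well defined and Lipschitz on $\Sigma$.
By McShane's theorem, applied to its real and imaginary parts and followed by a truncation, it
extends to a bounded Lipschitz function $\Phi$ on $\C^M\times\R^n$.

By (\ref{ric}) at $\omega=\ii\Delta_j$, the curves $\xi_v(t)$ and $(Z[q](t),0)$, $q\in\mathcal A$,
are solutions of (\ref{ode}).
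Part (i) now follows from Prop.4.5 with $\xi(t)=\xi_v(t-T_1)$ and $T=T_0+T_1$.
Its last assertion holds because $q_v$ is self-consistent for $t\ge T_0$.

For (ii), Prop.4.4 with $t_0=-\infty$ gives $\mathrm{dist}(q,q')\le C_a|\xi_q-\xi_{q'}|$.
The reverse inequality follows from (\ref{diff}) and (\ref{prop}).

For (iii), recall that $q$ is bounded and $\Lambda$-Lipschitz for $t\geq0$.
Hence a subsequence of $q(\cdot+t_k)$ converges locally uniformly to a field $q_\infty$.
By (\ref{diff}) and (\ref{prop}), $z[q](t+t_k,\omega)\to z[q_\infty](t,\omega)$ uniformly in
$\im\omega\ge2a$ for each $t$.
Lemma 2.1 (ii) then shows that $q_\infty\in\mathcal A$.
Along the subsequence, both $\eta(t_k)$ and $\Phi(Z[q](t_k),0)$ converge to
$(q_\infty(0)-F)/\kappa$.
Since the sequence $t_k$ is arbitrary, (iii) is proved. \qed

\appendix
\section{Two facts on holomorphic functions}

This Appendix contains the proof of Lemma 2.1 and the sampling inequality used in Prop.4.4.

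\head{Proof of Lemma 2.1.} Let $\mathcal M_t(u,\omega)$ be the solution of (\ref{ric}) with the
initial value $u$ at time zero. Then
\begin{equation}
\varepsilon(t)=\iint\bigl(\mathcal M_t(e^{\ii\theta},\omega)-\mathcal M_t(0,\omega)\bigr)
f_0(d\theta,d\omega).
\label{eps}
\end{equation}
By (\ref{mod}), for fixed $t$ the function $\mathcal M_t$ is bounded and holomorphic in $u$ on a disk
of radius larger than one, uniformly in $\im\omega\ge0$.
Its Taylor coefficients $c_k(t,\omega)$ are thus bounded holomorphic functions of $\omega$ which
decay geometrically in $k$, and
\[
\varepsilon(t)=\sum_{k\ge1}\int_\R c_k(t,\omega)f_k(\omega)\,d\omega .
\]
Under (A), each integral can be moved to $\im\omega=b$.
If $b\ge2Q$, (\ref{mod}) shows that the disk $|u|\le2$ is forward invariant.
On this disk, (\ref{diff}) gives $|\mathcal M_t(u,\omega)-\mathcal M_t(0,\omega)|\le2e^{-(b-4Q)t}$.
Cauchy's estimate yields $|c_k|\le2^{1-k}e^{-(b-4Q)t}$, which proves (i).

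For (ii), keep $q$ fixed and regard (\ref{eps}) as a linear functional of $f_0\in L^1$.
Its norm is at most $2$.
By the argument above, it tends to zero on finite sums of functions
$e^{\ii k\theta}\omega^le^{-\omega^2}$, which are dense in $L^1$. \qed

\head{Lemma A.1.} For every $\delta>0$ there exist $M$ and $C_{a,\delta}$ such that every holomorphic
function $\psi$ on $\im\omega>3a/2$ with $|\psi|_*<\infty$ satisfies
\[
\int_{\im\omega=2a}|g|\,|\psi|\,dx\le\delta|\psi|_*+C_{a,\delta}\sum_{j=1}^M|\psi(\ii\Delta_j)| .
\]

\head{Proof.} Otherwise there are $\psi_k$ with $|\psi_k|_*=1$ for which the integral exceeds
$\delta+k\sum_{j\le k}|\psi_k(\ii\Delta_j)|$.
The integrals are bounded.
By Montel's theorem, a subsequence converges locally uniformly to a function $\psi$ which vanishes
at every point $\ii\Delta_j$.
The function $\psi/\omega$ is bounded in the half plane, and its zeros violate the Blaschke
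condition because $\sum1/\Delta_j=\infty$. Hence $\psi=0$.
By dominated convergence the integrals tend to zero, which is a contradiction. \qed

\end{document}
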